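# Lattice gauge theories at any field cutoff and long-lived string inversions in van der Waals atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surace et al. showed that a blockaded Rydberg chain is a U(1) lattice gauge theory whose electric field takes two values. That correspondence and its later extensions either drop the van der Waals tails or keep them as extra couplings of fixed relative strength. We prove that a planar, single-species array with a uniform drive and the full $1/r^6$ interaction reproduces the lattice Schwinger model to any prescribed accuracy, for every field cutoff, coupling, mass and topological angle. The same holds for the U(1) theory with hard-core bosonic matter on the honeycomb lattice. Both the error in local observables and the number of atoms per link are independent of the system size. We also prove that string inversions in the Schwinger model are long-lived. At small mass and small ratio $J/w$ of electric to hopping energy, a uniform string reverses coherently at least of order $\sqrt{w/J}/\ln(w/J)$ times, however long the chain. Together, the two results give atom arrays with arbitrarily many string inversions.

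## I. Introduction

An analog simulator of a gauge theory must enforce the Gauss law without adding unwanted interactions. Surace et al. [1] found that the Rydberg blockade solves the first problem for the spin-1/2 quantum link model. They interpreted the slow oscillations observed in Ref. [2] as inversions of an electric string. From numerics and bosonization, they argued that such inversions also survive in the lattice Schwinger model.

The continuum limit of that model requires many values of the electric field, whereas the mapping of Ref. [1] supplies two. The mapping also assumes $V/64\ll\Omega\ll V$, where $V$ is the nearest-neighbor interaction and $\Omega$ the drive. No choice of parameters makes both errors vanish.

Later work has enlarged the class of models. Notarnicola et al. [3] encoded a three-valued field. Lerose [4] encoded the Schwinger model at any cutoff in a magnetic interface. His mapping becomes exact for nearest-neighbor interactions, and with two atomic species it leaves a residual tail of about $0.0016V$. In two dimensions, González-Cuadra et al. [5] realized a spin-1/2 theory with hard-core bosonic matter on the honeycomb lattice, with the tails as part of the Hamiltonian; see also Ref. [6]. Higher spins have been proposed for optical superlattices [7]. To our knowledge, none of the Rydberg constructions has an error that can be sent to zero when all interactions are kept.

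Here we give such a construction, in one and two dimensions and at any cutoff. Each link is a ring of atoms whose excitations form a regular $p$-gon, and the orientation of the polygon is the electric field. Symmetry forces the orientations to interact through multipoles of order $p$, so the tails are exponentially small in $p$. Clusters holding one excitation have been used as discrete variables before [8,9], and energy penalties for the Gauss law are standard [10]. The new ingredients are the multipole encoding and the error bound.

We then turn to the slow dynamics. Field oscillations are exact in the massless continuum theory [11], and they have been studied numerically on the lattice [1,12,13]. Lattice anomaly equations are also known [14,15], but they contain an operator remainder, whose importance was stressed in Ref. [14]. We bound this remainder by the conserved energy, which gives a lifetime estimate that is uniform in the volume.

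## II. Rydberg atom rings

We consider identical two-level atoms at fixed positions in a plane,

$$H_{\rm Ryd}=\Omega\sum_i\sigma^x_i-\sum_i\Delta_i n_i+\sum_{i<i'}\frac{C_6}{|\mathbf r_i-\mathbf r_{i'}|^6}\,n_in_{i'},\qquad C_6>0. \tag{1}$$

No pair is omitted from the last sum.

Place $pM$ equally spaced atoms on a circle of radius $\rho$, and set $B=C_6/\rho^6$. Two excitations separated by an angle $\alpha$ have energy $Bu(\alpha)$, where $u(\alpha)=[2\sin(\alpha/2)]^{-6}$ is strictly convex on $(0,2\pi)$.

For $n$ excitations, the $n$ arcs that span $j$ consecutive gaps add up to $2\pi j$. By Jensen's inequality, the interaction energy is therefore at least $B\mathcal E(n)$, with

$$\mathcal E(n)=\frac n2\sum_{j=1}^{n-1}u\!\left(\frac{2\pi j}{n}\right)=\frac{n\,(2n^6+21n^4+168n^2-191)}{120960}. \tag{2}$$

Equality holds only for a regular $n$-gon. The closed form is the classical cosecant sum [16].

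The polynomial $\mathcal E$ is strictly convex for $n\ge0$. At the uniform detuning $\Delta=B\mathcal E'(p)$, the undriven ring thus has exactly $M$ ground states, namely the regular $p$-gons.

Two distinct polygons differ on $2p$ atoms. If one is the rotation of the other by $\varphi\in(0,2\pi/p)$, their leading tunneling amplitude is

$$-B\left(\frac{\Omega}{B}\right)^{2p}\tau(\varphi),\qquad \tau(\varphi)=\sum_{\text{orders of the }2p\text{ flips}}\ \prod_{j=1}^{2p-1}\frac1{G_j}>0. \tag{3}$$

Here $BG_j>0$ is the excitation energy after $j$ flips. Appendix B shows that, for fixed $p$ and $d\neq0$,

$$f(d):=\frac{\tau(2\pi |d|/pM)}{\tau(2\pi/pM)}\longrightarrow |d|^{-2(p-1)}\qquad(M\to\infty). \tag{4}$$

For large $p$ and $M$, the polygon therefore turns one step at a time.

## III. Multipole interactions as a Gauss law

Take a finite set of dynamical links of the chain or of the honeycomb lattice. All other links that touch them are frozen. Orient each link $l$ from its even to its odd site, and let $y_l$ be the flux along it. The allowed values are $y_l\in\beta_l+\mathbb Z$ with $|y_l|\le S$, where the background $\beta$ has integer divergence. For staggered matter, the Gauss law is

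$$N_x:=\sum_{l\ni x}y_l\in\{0,1\}, \tag{5}$$

and $N_x$ counts the particle or antiparticle at site $x$. States obeying Eq. (5) are called physical, and we assume that some exist. The Hamiltonian is

$$H_{\rm LGT}=-w\sum_l(U_l+U_l^\dagger)+m\sum_xN_x+J\sum_ly_l^2,\qquad w>0. \tag{6}$$

The operator $U_l$ raises $y_l$ by one if Eq. (5) and the cutoff permit it, and gives zero otherwise.

On the chain, set $y_j=(-1)^jE_j$ with $E_j\in\mathbb Z-\theta/2\pi$. After a Jordan–Wigner transformation, Eq. (6) is the Kogut–Susskind Schwinger model with cutoff $S$. The case $S=1/2$, $\theta=\pi$ is the model mapped in Ref. [1]. On the honeycomb lattice the matter consists of hard-core bosons and there is no plaquette term, as in Ref. [5].

We center a ring on each dynamical link. Links that share a site, called adjacent, have centers at distance $R$, along directions that are multiples of $\pi/3$. All other centers are at least $\sqrt3R$ apart.

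Let $p$ be a multiple of 6 and let $M>2S+1$. On ring $l$, put atom $i$ at the angle

$$\alpha=\frac{\pi}{2p}+\frac{2\pi(\beta_l+i)}{pM}.$$

The flux $y=\beta_l+s$ is encoded by exciting the atoms with $i\equiv s\pmod M$. We label all $M$ polygons by $y\in(-M/2,M/2]$.

Write $\delta=\rho/R$, and let two centers be separated by $Rre^{i\vartheta}$. Atoms at angles $\alpha,\alpha'$ on these rings interact with energy

$$B\delta^6r^{-6}(1+\xi)^{-3}(1+\bar\xi)^{-3},\qquad \xi=\frac\delta r\,e^{-i\vartheta}\big(e^{i\alpha}-e^{i\alpha'}\big). \tag{7}$$

In the binomial expansion, the harmonic $e^{iq\alpha+iq'\alpha'}$ has order at least $\delta^{6+|q|+|q'|}$. Summing over the two polygons removes it unless $p$ divides both $q$ and $q'$.

The first terms that depend on both orientations come from $\xi^{2p}$, $\bar\xi^{2p}$ and $\xi^p\bar\xi^p$. With $\phi=2\pi y/M$ and $\phi'=2\pi y'/M$, they add up to

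$$F_{ll'}(y,y')=\frac{2p^2B\delta^{2p+6}}{r^{2p+6}}\Big[-A_1\cos(\phi+\phi'-2p\vartheta)+A_2\cos(\phi-\phi')\Big], \tag{8}$$

where $A_1=\binom{2p+2}{2}\binom{2p}{p}$ and $A_2=\binom{p+2}{2}^2$. For adjacent links, $2p\vartheta\in2\pi\mathbb Z$.

Given a penalty strength $\gamma$, we fix $B$ and $\Omega$ by

$$p^2(A_1+A_2)\left(\frac{2\pi}{M}\right)^2B\delta^{2p+6}=\gamma,\qquad B\left(\frac\Omega B\right)^{2p}\tau\!\left(\frac{2\pi}{pM}\right)=w. \tag{9}$$

As $\delta\to0$, this gives $B\propto\delta^{-2p-6}$ and $\Omega/B\propto\delta^{1+3/p}$.

Remove the single-ring parts of $F$ by defining

$$\hat F(y,y')=F(y,y')-F(y,0)-F(0,y')+F(0,0).$$

This is the double integral of $\partial_y\partial_{y'}F$. For $|y|,|y'|\le S$, it follows that

$$\hat F_{ll'}=2\gamma\,yy'+O(\gamma S^4/M^2)\ \ \text{for adjacent links},\qquad |\hat F_{ll'}|\le\frac{2\gamma S^2}{r^{2p+6}}\ \ \text{for all pairs}. \tag{10}$$

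The adjacent couplings are precisely the cross terms of $\gamma\sum_x(N_x-\tfrac12)^2$, whose minima obey the Gauss law. The remaining couplings are smaller by a factor of at least $3^{p+3}$.

The protocol is as follows. The atoms start in the encoding of a physical state, with $\Omega=0$. The drive is switched on during a time $\delta^{p+1}/w$, with a fixed smooth profile whose derivatives all vanish at both ends. From $t=0$ onward the Hamiltonian is static. Link observables act on the corresponding polygon states and are extended by zero elsewhere.

**Theorem 1.** *Fix $w,m,J,S$, a time $t_0$, a length $\ell$ and an accuracy $\varepsilon>0$. There are $p,M,\rho,R,\Omega$, independent of the lattice size, and static detunings, bounded independently of the lattice size, with the following property. For every physical initial state, every $0\le t\le t_0$, and every observable $O$ with $\|O\|\le1$ supported within a disc of radius $\ell R$,*

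$$\big|\langle O(t)\rangle_{\rm Ryd}-\langle O(t)\rangle_{\rm LGT}\big|\le\varepsilon. \tag{11}$$

*Proof.* We use three intermediate Hamiltonians. The first acts on all polygon states:

$$H_1=-w\sum_l\sum_{y\ne y'}f(y-y')\,|y\rangle\langle y'|_l+\sum_{l<l'}\hat F_{ll'}+\sum_l\mathcal U_l(y_l). \tag{12}$$

For $|y|\le S$, the potential $\mathcal U_l$ collects the single-link terms of $\gamma\sum_x(N_x-\frac12)^2+m\sum_xN_x+J\sum_ly_l^2$. For $|y|>S$, it equals a constant $\lambda$.

The second, $H_2$, is the compression of $H_1$ to $|y_l|\le S$. The third acts on the same space as $H_2$:

$$H_3=-w\sum_l\sum_{|y-y'|=1}|y\rangle\langle y'|_l+\gamma\sum_x\big(N_x-\tfrac12\big)^2+m\sum_xN_x+J\sum_ly_l^2. \tag{13}$$

We choose the parameters in the following order, so that each step contributes at most $\varepsilon/4$. Lemmas 1–3 are proved in Appendix A.

1. The ground space of the penalty in $H_3$ is the physical space. The other terms compress to $H_{\rm LGT}$ on it. By Lemma 3, the two evolutions differ by $O(1/\gamma)$. Fix $\gamma$.
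2. By Eq. (10), $H_2-H_3$ is a constant plus an operator of local norm $O\big(3^{-p}+M^{-2}+\max_{2\le d\le2S}f(d)\big)$. By Eq. (4), this is as small as desired if we take first $p$ and then $M$ large. Lemma 1, applied to the evolution under $H_3$, turns it into a bound on observables.
3. By Lemma 3, the evolutions under $H_1$ and $H_2$ differ by $O(1/\lambda)$. Fix $\lambda$.
4. Appendix B shows that, for suitable detunings, the evolutions under $H_{\rm Ryd}$ and $H_1$ differ by $O(\delta)$. Fix $\delta$.

No constant in these steps depends on the lattice size. ∎

## IV. Real-time dynamics of electric strings

### A. Equation of motion of the flux

Consider a chain with sites $j=1,\dots,L$, where $L$ is even. Let $E_j$ be the field on link $(j,j+1)$, and freeze $E_0=E_L$. We represent the matter by fermions $c_j$, with $n_j=c_j^\dagger c_j$.

In terms of $h_j=E_j-(-1)^j/4$, the Gauss law reads $h_j-h_{j-1}=n_j-\frac12$. Write $b=h_0=h_L$. For $1\le j<L$, let $T_j=c_j^\dagger c_{j+1}$, which raises $h_j$ by one, and let $K_j=T_j+T_j^\dagger$. Define

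$$Q=\frac{2L}{\pi}-\sum_jK_j,\qquad Z_1=\sum_j(-1)^jn_j,\qquad Z_2=\sum_j(-1)^jK_j.$$

The operator $wQ$ is the kinetic energy above the Dirac sea. Up to a constant, the untruncated Hamiltonian is

$$H=H_*+\mu Z_1,\qquad H_*=wQ+J\sum_{j=1}^Lh_j^2,\qquad \mu=m+\frac J4. \tag{14}$$

The shift of the mass is the one found by Dempsey et al. [17].

The total flux is $X=\sum_{j=1}^LE_j=\sum_{j=1}^Lh_j$. It obeys $\dot X=iwI$ and $\ddot X=-w[H,I]$, where $I=\sum_j(T_j-T_j^\dagger)$. The required commutators are

$$\Big[\sum_jK_j,I\Big]=2(n_L-n_1),\qquad [h_j^2,I]=2h_{j-1}K_j\ \ (j<L),\qquad [Z_1,I]=2Z_2.$$

They give the exact equation

$$\ddot X+\omega^2X=-2wJ\,\mathcal R-2w\mu Z_2+2w^2(n_L-n_1), \tag{15}$$

where

$$\omega^2=\frac{4wJ}{\pi},\qquad \mathcal R=\sum_{j=1}^{L-1}h_{j-1}K_j-\frac2\pi X.$$

For lattice spacing $a$ and charge $e$, one has $w=1/2a$ and $J=e^2a/2$. Thus $\omega=e/\sqrt\pi$ is the Schwinger mass.

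The remainder $\mathcal R$ is controlled by the energy.

**Proposition.** *We have $Q\ge0$, and in every physical state*

$$|\langle\mathcal R\rangle|\le\Big(2\,\langle Q\rangle\sum_{j=1}^L\langle h_j^2\rangle\Big)^{1/2}\le\frac{\langle H_*\rangle}{\sqrt{2wJ}}. \tag{16}$$

*Proof.* Let $\kappa$ be the adjacency matrix of the chain. It is the $L\times L$ Toeplitz matrix with symbol $2\cos k$. Write $\kappa=\kappa_+-\kappa_-$, where $\kappa_\pm$ are the Toeplitz matrices of the positive and negative parts of this symbol. They are real and symmetric, satisfy $0\le\kappa_\pm\le2$, and have diagonal entries $2/\pi$. Hence

$$Q=\sum_{i,j}\big[(\kappa_+)_{ij}\,c_jc_i^\dagger+(\kappa_-)_{ij}\,c_i^\dagger c_j\big]\ge0.$$

Put $d_j^\pm=(\kappa_\pm c)_j$. Since $\kappa_\pm^2\le2\kappa_\pm$, every normalized state $\psi$ satisfies

$$\sum_j\big(\|d_j^{+\dagger}\psi\|^2+\|d_j^-\psi\|^2\big)\le2\langle Q\rangle.$$

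On the whole Fock space, define

$$\bar h_j=b+\tfrac12\sum_i\operatorname{sgn}(j-i)\big(n_i-\tfrac12\big).$$

Physical states are half filled, and on them $\bar h_j=(h_{j-1}+h_j)/2$. There $\sum_j\bar h_j=X$ and $\sum_j\bar h_j^2\le\sum_jh_j^2$.

Just after the hop $T_j$, we have $\bar h_j=h_{j-1}+\frac14$. Just before it, $\bar h_{j+1}=h_{j-1}-\frac14$. Writing $\operatorname{Re}A=(A+A^\dagger)/2$, we obtain

$$\sum_jh_{j-1}K_j=\operatorname{Re}\sum_j\bar h_jc_j^\dagger\,(d_j^+-d_j^-).$$

Now use $\{c_j^\dagger,d_j^+\}=2/\pi$ and $[\bar h_j,c_i]=-\frac12\operatorname{sgn}(j-i)c_i$ to move $d_j^+$ to the left:

$$\sum_j\bar h_jc_j^\dagger d_j^+=\frac2\pi X-\sum_jd_j^+c_j^\dagger\bar h_j+\frac12\sum_{i,j}(\kappa_+)_{ji}\operatorname{sgn}(j-i)\,c_ic_j^\dagger.$$

The last sum has a real antisymmetric kernel, so it is anti-Hermitian and drops out of the real part. Therefore

$$\mathcal R=-\operatorname{Re}\sum_j\big(d_j^+c_j^\dagger\bar h_j+\bar h_jc_j^\dagger d_j^-\big).$$

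Apply the Cauchy–Schwarz inequality, using $\|c_j^\dagger\bar h_j\psi\|^2+\|c_j\bar h_j\psi\|^2=\langle\bar h_j^2\rangle$. This gives the first bound in Eq. (16). The second is the inequality of arithmetic and geometric means. Mixed states follow by purification. ∎

### B. Lifetime of string inversions

Set $g=J/w$, $\Lambda=\ln(1/g)$ and $\bar E(t)=\langle X(t)\rangle/L$. We measure the energy density of the initial state by

$$\mathcal N=\frac{\langle H_*\rangle_{t=0}}{LJ}+\Lambda.$$

**Theorem 2.** *Let $0<g\le1/8$, $|\mu|\le\frac12\sqrt{wJ}$ and $2<S\le\infty$. For every physical initial state and all times, $|\ddot{\bar E}+\omega^2\bar E|\le\omega^2\eta$, where*

$$\eta=5\mathcal N\left[\sqrt g+\frac{|\mu|}{\sqrt{wJ}}+\frac1{gL}+\frac1{g(S-2)^2}\right]. \tag{17}$$

*Consequently,*

$$\Big|\bar E(t)-\bar E(0)\cos\omega t-\frac{\dot{\bar E}(0)}{\omega}\sin\omega t\Big|\le\eta\,\omega|t|. \tag{18}$$

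*Proof.* Appendix C establishes two facts. First,

$$\pm\sqrt{wJ}\,Z_i\le wQ+LJ\Lambda,\qquad i=1,2. \tag{19}$$

Second, the cutoff adds to Eq. (15) a term whose expectation is at most $2w^2\sum_j\langle h_j^2\rangle/(S-2)^2$ in modulus.

Let $\Phi(t)=\langle H_*\rangle_t+LJ\Lambda$. The quantity $\Phi+\mu\langle Z_1\rangle$ is conserved, and Eq. (19) gives $|\mu\langle Z_1\rangle|\le\Phi/2$. Hence $\Phi(t)\le3\Phi(0)=3LJ\mathcal N$ at all times.

Inserting Eqs. (16) and (19) into Eq. (15) gives

$$|\langle\ddot X+\omega^2X\rangle|\le\left[\sqrt{2wJ}+\frac{2w|\mu|}{\sqrt{wJ}}+\frac{2w^2}{J(S-2)^2}\right]3LJ\mathcal N+2w^2.$$

Division by $L\omega^2$ yields Eq. (17). Solving the forced oscillator equation yields Eq. (18). ∎

### C. Uniform strings and quenches of the topological angle

Assume from now on that

$$g\le\tfrac18,\qquad |m|\le J,\qquad L\ge g^{-3/2},\qquad S\ge|b|+g^{-1}+2.$$

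Divide the chain into blocks of even length between $1/g$ and $4/g$. Put each block in its half-filled free-fermion ground state. The result is a uniform string of flux $b$ on top of a Dirac sea.

Appendix C shows that this state respects the cutoff and has $\bar E(0)=b$, $\dot{\bar E}(0)=0$ and $\mathcal N\le b^2+2\Lambda+3$. The bracket in Eq. (17) is smaller than $4\sqrt g$, so

$$\big|\bar E(t)-b\cos\omega t\big|\le20\sqrt{\frac Jw}\,\Big(b^2+2\ln\frac wJ+3\Big)\,\omega|t|. \tag{20}$$

For fixed $b\ne0$ and $J/w\to0$, the string therefore inverts at least of order $\sqrt{w/J}/\ln(w/J)$ times. The bound does not deteriorate as $L\to\infty$.

The theorem also covers the electric quench studied numerically in Ref. [12]. Take $S=\infty$ and $|b|\le1$, and start from the interacting ground state. Its energy does not exceed that of the block state, so Eq. (19) gives $\mathcal N=O(\Lambda)$. Since the state is stationary, Theorem 2 gives $|\bar E|=O(\sqrt g\,\Lambda)$.

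Now change $\theta$ suddenly, so that every field shifts by $A$. The current $\langle\dot X\rangle$ remains zero, and $\mathcal N$ becomes $O(A^2+\Lambda)$. Since $\sqrt g=ea$, Eq. (18) gives

$$\bar E(t)=A\cos\frac{et}{\sqrt\pi}+O\!\Big(ea\,\Big[A^2+\ln\frac1{ea}\Big](1+e|t|)\Big). \tag{21}$$

This derives the continuum oscillation from the interacting lattice theory, with a rate of convergence that is uniform in the volume.

### D. String inversions in the atom array

**Corollary.** *Fix $b\neq0$ and a positive integer $n$. There is a ring geometry and a drive such that, for every sufficiently large even $L$, the array with Hamiltonian (1) and suitable detunings has an initial state for which*

$$|\bar E(t)-b\cos\omega t|\le|b|/10\qquad\text{for }0\le\omega t\le n\pi.$$

*Proof.* Take $m=0$. Choose $g$ so small that the right side of Eq. (20) is at most $|b|/20$ at $\omega t=n\pi$, and choose a finite $S\ge|b|+g^{-1}+2$. Apply Theorem 1 to each $O=E_j/S$, with $t_0=n\pi/\omega$ and $\varepsilon=|b|/(20S)$, and average over $j$. ∎

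## V. Conclusions

Van der Waals tails place no limit of principle on the accuracy with which Rydberg arrays simulate the gauge theories (6). The construction works at any field cutoff, in one and two dimensions, with a number of atoms linear in the volume. In one dimension it reaches the weak-coupling regime, where we have proved the persistence of string inversions anticipated in Ref. [1].

Theorem 1 concerns ideal atoms, without motion or decay. Its hierarchy of scales is not optimized and lies far beyond present experiments, and we have not addressed the preparation of entangled initial states. Fermionic matter and a plaquette term in two dimensions are not included.

Theorem 2 gives a lower bound on the lifetime for states close in energy to the Dirac sea. It gives no useful bound for the bare vacuum at $J\gtrsim w$ that was simulated in Ref. [1], or for a fixed nonzero $m/e$ in the continuum limit.

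## Appendix A: Locality estimates

The methods here are adapted from work on Lieb–Robinson bounds [18], range truncation [19] and local normal forms [20]. We prove the versions we need.

Each link or ring is one tensor factor, and distances are in units of $R$. An operator $A=\sum_ZA_Z$ is *few-body* if the sets $Z$ have bounded cardinality. Define

$$\|A\|_0=\sup_l\sum_{Z\ni l}\|A_Z\|,\qquad \|A\|_{\rm loc}=\sup_l\sum_{Z\ni l}(1+\operatorname{diam}Z)^3\|A_Z\|.$$

A $1/r^6$ interaction in the plane has finite local norm. Commutators of few-body operators are few-body, with $\|[A,A']\|_{\rm loc}\le C\|A\|_{\rm loc}\|A'\|_{\rm loc}$. Constants never depend on the lattice size, and $O$ is as in Theorem 1.

**Lemma 1.** *Let $O(t)$ evolve under a few-body generator $G(s)$, and set $\Gamma=\int\|G(s)\|_{\rm loc}\,ds$. Then, for any $W=\sum_ZW_Z$,*

$$\|[W,O(t)]\|\le C(2+\Gamma)^{10}\|W\|_0.$$

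*Adding $W(s)$ to the generator thus changes $O(t)$ by at most $C(2+\Gamma)^{10}\int\|W(s)\|_0\,ds$.*

*Proof.* Let $O_r$ evolve under the terms of diameter at most $r$. Let $\mathcal V_r\ge1$ be the least constant such that $\|[W,O_r]\|\le\mathcal V_r\|W\|_0$, for all $W$ and all subintervals of time.

The Lieb–Robinson series bounds the commutator of $O_r$ with a unit-norm operator at distance $nr$ from the support of $O$ by $C\sum_{k\ge n}(C\Gamma)^k/k!$. Averaging over unitaries outside a disc of radius $Cr(1+\Gamma+j)$ therefore changes $O_r$ by at most $Ce^{-j}$. Telescoping in $j$ gives $\mathcal V_r\le Cr^2(1+\Gamma)^2$.

Duhamel's formula gives $\|O_{2r}-O_r\|\le\Gamma r^{-3}\mathcal V_r$. Split this difference at the disc with $j=4\ln r$, and telescope outside that disc. For $r\ge16$,

$$\mathcal V_{2r}\le\mathcal V_r+Cr^2(1+\Gamma+\ln r)^2\big(\Gamma r^{-3}\mathcal V_r+r^{-4}\big)\le\mathcal V_r\Big[1+C(1+\Gamma)^3\frac{\ln^2r}{r}\Big].$$

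Along $r=2^n(2+\Gamma)^4$, the product of the brackets is bounded. This proves the first claim, and Duhamel's formula gives the second. ∎

The lemma remains valid if $W$ is conjugated by $e^{\Theta}$, with $\Theta$ anti-Hermitian, few-body and of bounded local norm. Such a conjugation is just one more interval of evolution.

In the next two lemmas, $H_0$ is a sum of diagonal terms. Each acts on one link or on the links around one site, and their level spacings belong to a fixed finite set.

**Lemma 2.** *Let $\psi(t)$ evolve under $BH_0+V(t)$, where $V$ is few-body and $\|\partial_t^jV\|_{\rm loc}\le C_j(B\chi)^{j+1}$ with $\chi\le1$. For every $n$, there are few-body operators $\Theta=-\Theta^\dagger$ and $D=D^\dagger$ such that*

$$\|\Theta\|_{\rm loc}\le C\chi,\qquad \|D\|_{\rm loc}\le CB\chi,\qquad [D,H_0]=0,$$

*and $e^\Theta\psi$ evolves under $BH_0+D$ plus a remainder. The remainder is an average over $\sigma\in[0,1]$ of terms $e^{\sigma\Theta}W_\sigma e^{-\sigma\Theta}$, with $\|W_\sigma\|_{\rm loc}\le CB\chi^{n+1}$.*

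*Proof.* Decompose each few-body term as $A=\sum_\nu A^\nu$, where $[H_0,A^\nu]=\nu A^\nu$. The frequencies $\nu$ lie in a fixed finite set. Each $A^\nu$ has norm at most $\|A\|$ and acts on the support of $A$ and its neighbors.

The transformed generator is

$$e^\Theta(BH_0+V)e^{-\Theta}+i(\partial_te^\Theta)e^{-\Theta},\qquad \Theta=\sum_{k=1}^n\Theta_k.$$

Count $V$ and $\partial_t$ as first order. The term of order $k$ is $[\Theta_k,BH_0]+V_k$, where $V_1=V$ and $V_k$ is built from commutators and derivatives of lower orders. Choose

$$\Theta_k=\sum_{\nu\ne0}\frac{V_k^\nu}{B\nu},\qquad D=\sum_{k=1}^nV_k^0.$$

By induction, $\|V_k\|_{\rm loc}\le CB\chi^k$ and $\|\Theta_k\|_{\rm loc}\le C\chi^k$. Taylor's formula in $\sigma$, with integral remainder, gives the stated form of the rest. ∎

**Lemma 3.** *Let $V$ be static and few-body, and let $P$ project on the ground space of $H_0$. For initial states in this space and $t\le t_0$, the expectations of $O(t)$ under $\lambda H_0+V$ and under $PVP$ differ by $O(1/\lambda)$.*

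*Proof.* Use Lemma 2 with $B=\lambda$, $\chi=1/\lambda$ and $n=1$. Then $D=V^0$, so $PDP=PVP$.

The evolution under $\lambda H_0+D$ factorizes. The factor generated by $\lambda H_0$ enlarges the support of $O$ only to its neighbors. Lemma 1 therefore applies with $\Gamma$ independent of $\lambda$. It shows that the remainder and the rotation $e^\Theta$ each change the evolved observable by $O(1/\lambda)$. Finally, $\lambda H_0+D$ preserves the range of $P$. ∎

## Appendix B: Effective Hamiltonian of the rings

*Small-angle tunneling.* We first prove Eq. (4). Label the vertices of both polygons by $\mathbb Z_p$. At an intermediate step, let $\mathcal A$ be the set of old vertices still excited and $\mathcal B$ the set of new vertices already excited. As $\varphi\to0$, there are three cases.

- If $\mathcal A$ and $\mathcal B$ intersect, then $G\to\infty$.
- If they are disjoint and do not cover $\mathbb Z_p$, then $G$ has a positive limit.
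- If they partition $\mathbb Z_p$ into nonempty sets, then $G\ge0$ vanishes at $\varphi=0$. Also $G''(0)>0$, since $u''>0$. Thus $G\sim c\varphi^2$ with $c>0$.

The third case requires $p$ excitations, so it occurs at most $p-1$ times along a path. Paths that move one excitation at a time, removing it first, attain this number and avoid the first case. All contributions are positive, so $\tau(\varphi)\sim c_p\varphi^{-2(p-1)}$ with $c_p>0$. Equation (4) follows.

*Normal form.* Fix $p,M,\gamma,\lambda$ and set $w=1$. Let $BH_0$ be the sum of the undriven ring Hamiltonians of Sec. II. Its ground space is the polygon space, with projector $P$.

The perturbation $V$ consists of three kinds of vertices:

- the total drive on one ring, of size $O(\Omega)$;
- a monomial of Eq. (7), summed over the atoms of two rings, with harmonics $q,q'$ and size $O(B\delta^{6+|q|+|q'|}r^{-6})$;
- a detuning on one ring, which adds the energy $v_l(y)/p$ to each excited atom of polygon $y$, with $|v_l|\le C_0B\delta^{p+6}$.

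The monomials are absolutely summable for small $\delta$. Lemma 2 applies with $\chi=\delta$, including during the ramp.

Take $n=11(2p+6)$. Since $B=O(\delta^{-2p-6})$, Lemma 1 bounds the effect of the remainder by $O(B^{11}\delta^{n+1})=O(\delta)$. At the start of the ramp, $V$ is diagonal and its derivatives vanish, so $\Theta=0$. At the final time, $e^\Theta$ changes $O$ by $O(\delta)$. It remains to compute $PDP$.

Each term of $D$ is multilinear in a connected set of vertices. The commutator estimate bounds its contribution to the local norm by $CB$ times the product of the vertex sizes in units of $B$. We first treat $t\ge0$.

*Terms with at least $2p$ drive vertices.* Since $B(\Omega/B)^{2p}=O(1)$, such a term is $O(\delta)$ unless it has exactly $2p$ drive vertices and nothing else. In that case it acts on one ring. Its diagonal part is constant by rotational symmetry.

Its off-diagonal part flips each of the $2p$ relevant atoms exactly once. Solving the eigenvalue equation at lowest order along these paths gives a factor $-\Omega/(BG_j)$ for each intermediate state, and hence Eq. (3). By Eq. (9), this is the hopping term of $H_1$.

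*Terms with fewer than $2p$ drive vertices.* These are diagonal in the polygon basis. Call a ring *marked* in a term if it carries a detuning vertex, or if its harmonics satisfy $\sum|q|\ge p$.

Such a term does not depend on the orientation of an unmarked ring. To see this, rotate that ring by one atom. The rotation commutes with $H_0$, with the drive, and with the maps $A\mapsto A^\nu$. It multiplies the term by $e^{\pm2\pi iq_{\rm tot}/pM}$, where $q_{\rm tot}$ is the sum of the harmonics on that ring and $|q_{\rm tot}|<p$. Since $M$ rotations fix every polygon, the diagonal elements vanish unless $q_{\rm tot}=0$. If $q_{\rm tot}=0$, they are invariant under the rotation.

There are now three possibilities.

1. *No ring is marked.* The term is a constant.
2. *At least two rings are marked.* Each marked ring costs a factor $\delta^p$ or smaller, and connecting them costs $\delta^6$. The term is therefore $O(B\delta^{2p+7})=O(\delta)$, unless it is a single monomial of order $\delta^{2p+6}$ with $|q|=|q'|=p$. These monomials give exactly Eq. (8).
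3. *Only ring $l$ is marked.* These terms sum to a real potential $v_l+\zeta_l[v_l]$ on that ring. Here $\zeta_l[0]=O(B\delta^{p+6})$. The map $\zeta_l$ has Lipschitz constant $O(\delta)$ in the supremum norm, because each of its terms that contains $v_l$ contains a further vertex.

We choose the detunings to solve

$$v_l(y)=\mathcal U_l(y)-\sum_{l'\ne l}F_{ll'}(y,0)-\zeta_l[v_l](y).$$

The first two terms on the right are $O(1)$. For $C_0$ large and $\delta$ small, the right side is thus a contraction of the ball $|v_l|\le C_0B\delta^{p+6}$, and a solution exists. With this choice,

$$PDP=H_1+\text{constant}+W,\qquad \|W\|_{\rm loc}=O(\delta).$$

*The ramp.* The same classification holds during the ramp, and each time derivative supplies an additional factor $O(\delta)$. Apart from a constant, $PDP$ then has local norm $O(B\delta^{p+6})=O(\delta^{-p})$. Its integral over the ramp time $\delta^{p+1}$ is $O(\delta)$.

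Lemma 1, applied to the evolution under $H_1$, now completes step 4 of Theorem 1.

## Appendix C: Estimates for the Schwinger model

*Staggered terms.* The operator $Q\mp\sqrt g\,Z_i-2L/\pi$ is a fermion bilinear. Its matrix is the restriction to $L$ sites of a two-periodic matrix $A$ on the infinite chain. The bands of $A$ are $\pm\epsilon(k)$, with $|k|\le\pi/2$ and

$$\epsilon^2=4\cos^2k+g\quad(i=1),\qquad \epsilon^2=4\cos^2k+4g\sin^2k\quad(i=2).$$

The bilinear is bounded below by minus the trace, over the $L$ sites, of the negative part of $A$. This trace is $(L/2\pi)\int\epsilon\,dk$.

Use $\epsilon\le2\sqrt{\cos^2k+g}$ and $\cos k\ge1-2|k|/\pi$. Then

$$Q\mp\sqrt g\,Z_i\ge-\frac L\pi\int_{-\pi/2}^{\pi/2}\frac{g\,dk}{\sqrt{\cos^2k+g}}\ge-Lg\operatorname{arsinh}(g^{-1/2})\ge-Lg\Lambda.$$

The last step holds for $g\le1/8$. Multiplying by $w$ proves Eq. (19).

*Cutoff.* Let $\Pi$ project on $|E_j|\le S$ for all $j$. The truncated Hamiltonian is $\Pi H\Pi$, so the Proposition and Eq. (19) apply unchanged to truncated states.

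The commutator $[\Pi H\Pi,\Pi I\Pi]$ differs from $\Pi[H,I]\Pi$ only through two-step processes that leave the allowed range and return. Both steps must act on the same link. The additional term in $\ddot X$ is therefore

$$-2w^2\sum_j(P_j^+-P_j^-).$$

Here $P_j^\pm$ projects on the configurations in which a hop would raise or lower $E_j$ out of range. These two projectors are orthogonal, and both are supported on $|h_j|>S-2$. Hence $P_j^++P_j^-\le h_j^2/(S-2)^2$, which is the bound used in Theorem 2.

*Block state.* In a block of even length $\ell$, the occupied modes are $\sin[\pi nj/(\ell+1)]$ with $1\le n\le\ell/2$. Within the block,

$$\sum_j\langle K_j\rangle=\csc\frac{\pi}{2(\ell+1)}-1\ge\frac{2\ell}{\pi}-\frac12.$$

Bonds between blocks have zero expectation. There are at most $gL$ blocks, so $w\langle Q\rangle\le JL/2$.

Summing over the modes gives $\langle n_j\rangle=1/2$ and, for $i\ne j$ in one block,

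$$\langle c_i^\dagger c_j\rangle=\frac1{2(\ell+1)}\left[\frac{\sin\frac{\pi(i-j)}2}{\sin\frac{\pi(i-j)}{2(\ell+1)}}-\frac{\sin\frac{\pi(i+j)}2}{\sin\frac{\pi(i+j)}{2(\ell+1)}}\right].$$

Each denominator has modulus at least $|i-j|/(\ell+1)$, so $|\langle c_i^\dagger c_j\rangle|\le1/|i-j|$.

Every block has a fixed particle number. It follows that $\langle h_k\rangle=b$ and

$$\operatorname{Var}h_k=\sum_{i\le k<j}|\langle c_i^\dagger c_j\rangle|^2\le1+\ln\ell,$$

where the sum runs over one block. With $\ell\le4/g$, this gives

$$\mathcal N\le\tfrac12+b^2+1+\ln4+2\Lambda\le b^2+2\Lambda+3.$$

The wave function is real, so $\langle\dot X\rangle=0$. Finally, $|h_k-b|\le\ell/4\le1/g$ in every configuration that occurs, so the state respects the cutoff.
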